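# A short proof of the structure theorem for smooth nilcommutative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortiñas characterized Kapranov's $d$-smooth algebras in two ways: by their associated graded Poisson algebras, and locally as truncated Poincaré–Birkhoff–Witt (PBW) quantizations. We give a short, self-contained proof. The lifting property comes from a descending chain of subalgebras that stops after $d+1$ steps. The local model comes from the translation invariance of the PBW product. We use no Hochschild homology, universal central extensions or Campbell–Hausdorff formula. Kapranov's existence theorem for smooth thickenings, an input to the earlier proof, becomes a corollary.

## 1. Introduction

### Definitions

Algebras are unital and associative over a field $k$ of characteristic zero. The *commutator filtration* of an algebra $R$ is defined by $F_0R=R$ and
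$$F_{m+1}R=\sum_{i=1}^{m}F_iR\,F_{m+1-i}R+\sum_{i=0}^{m}R\,[F_iR,F_{m-i}R]\,R .$$
It is the smallest descending filtration with $F_0=R$, $F_iF_j\subset F_{i+j}$ and $[F_i,F_j]\subset F_{i+j+1}$. Homomorphisms preserve it, and surjections map $F_m$ onto $F_m$. Put $R_{\rm ab}=R/F_1R$.

Let $NC_d$ be the category of algebras with $F_{d+1}R=0$. It is closed under subalgebras and finite products, and its objects satisfy $(F_1R)^{d+1}=0$. A *nilpotent extension* is a surjection with nilpotent kernel. An algebra $R\in NC_d$ is *formally $d$-smooth* if homomorphisms from $R$ lift along all nilpotent extensions in $NC_d$. It is *$d$-smooth* if, in addition, $R_{\rm ab}$ is essentially of finite type. For $d=0$ we say *formally smooth* and *smooth*.

The *Poisson envelope* $P(A)$ of a commutative algebra $A$ is the universal Poisson algebra receiving an algebra homomorphism from $A$. It is generated by $A$ as a Poisson algebra. It is graded by the number of brackets, called the *weight*, and $P_0(A)=A$.

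The recursion for $F$ shows that the Poisson algebra $\operatorname{gr}R=\bigoplus F_mR/F_{m+1}R$ is generated by $R_{\rm ab}$. So for $R\in NC_d$ there is a graded surjection, natural in $R$,
$$\gamma_R:\ P(R_{\rm ab})/P_{>d}(R_{\rm ab})\longrightarrow \operatorname{gr}R .$$
We call $R$ *full* if $\gamma_R$ is bijective.

A *coordinate system* on a commutative algebra $A$ is a tuple $X=(x_1,\dots,x_n)$ such that the $dx_i$ form a basis of $\Omega^1_{A/k}$. We use three standard facts of commutative algebra.

- An algebra essentially of finite type is smooth if and only if its localizations at maximal ideals are smooth.
- A smooth local algebra has a coordinate system.
- If its residue field is $k$, the coordinate systems in the maximal ideal are exactly the regular systems of parameters.

Section 3 attaches to each coordinate system $X$ an algebra $Q_X$, the PBW quantization of $P(A)$. For a maximal ideal $\mathfrak m\subset R_{\rm ab}$, we write $R_{\mathfrak m}$ for the Ore localization of $R$ at the preimage of $R_{\rm ab}\setminus\mathfrak m$.

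### The theorem

**Theorem** (Cortiñas [C1, Theorem 3.4]). *Let $R\in NC_d$ and $A=R_{\rm ab}$. The following are equivalent.*

1. *$R$ is $d$-smooth.*
2. *$A$ is smooth and $\gamma_R$ is an isomorphism.*
3. *$A$ is essentially of finite type, and for every maximal ideal $\mathfrak m\subset A$ the algebra $A_{\mathfrak m}$ is smooth and has a coordinate system $X$ with $R_{\mathfrak m}\cong Q_X/F_{d+1}Q_X$.*

*When these hold, every coordinate system $X$ on $A_{\mathfrak m}$ works in (3), and the isomorphism can be chosen to induce the identity of $A_{\mathfrak m}$.*

Condition (3) spells out two points left implicit in [C1].

First, $Q_X$ is defined there for a smooth local algebra with completion $k[[t_1,\dots,t_n]]$ and a regular system of parameters $X$. In that case our $Q_X$ is the same algebra (§3.4). Coordinate systems also cover other residue fields.

Second, the finiteness of $A$ must be understood in (3). The algebra of eventually constant sequences in $k$ has all its local rings equal to $k$, but it is not Noetherian.

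### Previous work

Kapranov [K, 4.2.1] obtained (1)⇒(2). He also proved that a smooth finitely generated commutative algebra has a unique $d$-smooth thickening [K, 1.6.1]. Cortiñas proved the full theorem. His proof has two substantial outside inputs.

- For (2)⇒(1), he inducts on $d$. He uses (1)⇒(2) together with Kapranov's theorem that the universal central extension of a $(d-1)$-smooth algebra is $d$-smooth [K, 1.6.2]. That extension is constructed from Hochschild homology and a universal coefficient spectral sequence [K, §1.3].
- To construct $Q_X$, he uses that the components of the PBW product are bidifferential operators. This is proved in a separate paper [C2], from an explicit Campbell–Hausdorff–Dynkin formula.

Later, Polishchuk and Tu [PT] constructed smooth thickenings by dg resolutions in the style of Fedosov [F]. They proved a related smoothness criterion for a different filtration [PT, Corollary 2.3.15]. I know of no proof of the whole theorem other than that of [C1].

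### What is new

The contribution is the proof, which removes both inputs.

The main new step is Lemma 2. It gives (2)⇒(1) directly and globally, without the converse implication, a local model or an existence theorem. This part needs no finiteness assumption and works in any characteristic.

The local model is built from one observation: the operators $\partial/\partial t_i$ are derivations of the PBW product. Taylor expansion then gives the product and the Poisson bracket together, and they inherit all their identities. The idea of using Taylor series as flat sections comes from [F] and [PT, §2.2].

Beyond standard facts about smooth commutative algebras and rings of fractions, the only result we quote is the PBW theorem. The statements we need from [C1] and [K] are proved below.

## 2. The lifting property

The first lemma is a variant of [K, 1.2.7] and [C1, 3.1–3.2].

**Lemma 1.** *Let $f:E\to R$ be a homomorphism in $NC_d$. If $R$ is full and $f_{\rm ab}$ is bijective, then $f$ is bijective.*

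*Proof.* By naturality, $\operatorname{gr}f\circ\gamma_E=\gamma_R\circ P(f_{\rm ab})$ in weights at most $d$. The right side is bijective and $\gamma_E$ is surjective, so $\operatorname{gr}f$ is bijective. The filtrations are finite, so $f$ is bijective. ∎

**Lemma 2.** *Let $q:E\to A$ be a nilpotent extension, with $E\in NC_d$ and $A$ commutative and formally smooth. Then there is a subalgebra $E'\subset E$ such that $q$ induces an isomorphism $E'_{\rm ab}\cong A$.*

*Proof.* We define subalgebras $E=E_0\supset E_1\supset\cdots$, each mapping onto $A$. Given $E_j$, the map $(E_j)_{\rm ab}\to A$ is a nilpotent extension of commutative algebras, so it has an algebra section $s_j$. Let $E_{j+1}$ be the preimage of $s_j(A)$ in $E_j$. Then
$$q(E_{j+1})=A,\qquad E_{j+1}\cap\ker q=F_1E_j. \tag{a}$$
Since $E_{j+2}$ also maps onto $A$, it follows that $E_{j+1}=E_{j+2}+F_1E_j$.

We claim that
$$E_j\subset E_{j+1}+F_jE\qquad\text{for all } j\ge0. \tag{b}$$
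This is trivial for $j=0$. Assume it for $j$. The space $F_1E_j$ is spanned by elements $a[b,c]a'$ with $a,b,c,a'\in E_j$. Changing any of the four entries by an element of $F_jE$ changes $a[b,c]a'$ by an element of $F_{j+1}E$. By (b), such changes move all four entries into $E_{j+1}$. Hence
$$F_1E_j\subset F_1E_{j+1}+F_{j+1}E\subset E_{j+2}+F_{j+1}E .$$
As $E_{j+1}=E_{j+2}+F_1E_j$, this proves (b) for $j+1$.

For $j=d+1$, (b) gives $E_{d+1}=E_{d+2}$. Call this algebra $E'$. Then (a) says that $q(E')=A$ and $E'\cap\ker q=F_1E'$. ∎

**Proposition 3.** *If $R\in NC_d$ is full and $R_{\rm ab}$ is formally smooth, then $R$ is formally $d$-smooth.*

*Proof.* Let $C'\to C$ be a nilpotent extension in $NC_d$, and let $R\to C$ be a homomorphism. The fibre product $E=R\times_CC'$ lies in $NC_d$. Both $E\to R$ and $R\to R_{\rm ab}$ are nilpotent extensions, so their composite is one too.

Lemma 2 gives a subalgebra $E'\subset E$ such that $E'\to R$ is bijective on abelianizations. By Lemma 1, $E'\to R$ is an isomorphism. The composite $R\cong E'\subset E\to C'$ is the required lift. ∎

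## 3. The local model

### 3.1. The PBW product

Let $L=\bigoplus_{w\ge0}L_w$ be the free Lie algebra on $t_1,\dots,t_n$, where $L_0=\sum_i kt_i$ and $L_{w+1}=\sum_i[t_i,L_w]$. Put
$$L_+=\bigoplus_{w\ge1}L_w,\qquad Y=\operatorname{Sym}L_+,\qquad S=\operatorname{Sym}L=k[t]\otimes Y .$$
Give $L_w$ *weight* $w$ and *length* $w+1$, and extend both gradings to the algebra $S$. On $\operatorname{Sym}^aL$, length minus weight equals $a$. The weight $w$ part $Y_w$ of $Y$ is finite-dimensional.

The PBW theorem says that symmetrization $e:S\to U(L)=k\langle t_1,\dots,t_n\rangle$ is bijective, and that
$$f\star g:=e^{-1}\big(e(f)e(g)\big)=\sum_{p\ge0}B_p(f,g),\qquad B_p(\operatorname{Sym}^aL,\operatorname{Sym}^bL)\subset\operatorname{Sym}^{a+b-p}L .$$
Here $B_0(f,g)=fg$, and $B_1(f,g)-B_1(g,f)=\{f,g\}$ is the Poisson bracket extending the bracket of $L$. Since $e$ preserves length, $B_p$ preserves length and raises weight by $p$.

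We claim that *$\partial_i=\partial/\partial t_i$, acting on $k[t]\otimes Y$, is a derivation of every $B_p$*.

Let $\delta_i$ be the derivation of $k\langle t_1,\dots,t_n\rangle$ sending $t_i$ to $1$ and the other generators to $0$. Scalars are central, so by induction $\delta_i$ kills $L_+$. Thus $\delta_i\ell=\partial_i\ell\in k$ for $\ell\in L$, and
$$\delta_i\,e(\ell^m)=m(\partial_i\ell)\,\ell^{m-1}=e\big(\partial_i(\ell^m)\big).$$
The powers $\ell^m$ span $S$, so $\delta_ie=e\partial_i$. Hence $\partial_i$ is a derivation of $\star$. It preserves weight, so it is a derivation of each $B_p$.

### 3.2. Taylor expansion

Let $A$ be a commutative algebra with a coordinate system $X=(x_1,\dots,x_n)$. Define derivations $D_i$ of $A$ by $da=\sum_iD_i(a)\,dx_i$. They commute, because $[D_i,D_j]$ is a derivation killing all the coordinates.

Consider $A[[t]]\otimes Y$. Its weight $w$ part consists of the formal sums $\sum_r f_r$, with $f_r\in A\otimes S$ of weight $w$ and length $r$. Since $B_p$ preserves length, it extends to $A[[t]]\otimes Y$, $A$-bilinearly and term by term. The identities expressing associativity, the unit, the Poisson axioms and the Leibniz rule for $\partial_i$ are multilinear, so they persist. The $D_i$, acting on coefficients, are also derivations of $B_p$, because its structure constants lie in $k$.

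Put $\Pi=A\otimes Y$, graded by $\Pi_w=A\otimes Y_w$. Taylor expansion
$$\tau:\Pi\to A[[t]]\otimes Y,\qquad \tau(f)=\sum_{\nu\in\mathbb N^n}D^\nu(f)\,\frac{t^\nu}{\nu!},$$
is an injective, weight-preserving homomorphism of commutative algebras. A series $\sum f_\nu t^\nu/\nu!$ is killed by all $\partial_i-D_i$ exactly when $f_\nu=D^\nu f_0$ for all $\nu$. Therefore
$$\tau(\Pi)=\bigcap_i\ker(\partial_i-D_i).$$
This is a common kernel of derivations of $B_p$, so it is closed under $B_p$. We may thus define operations $B_p^X$ on $\Pi$ by
$$\tau\big(B^X_p(f,g)\big)=B_p(\tau f,\tau g). \tag{c}$$

By injectivity of $\tau$, $B_0^X$ is the usual product, $\{f,g\}=B^X_1(f,g)-B^X_1(g,f)$ is a Poisson bracket on $\Pi$, and
$$Q_X:=\Big(\prod_{w\ge0}\Pi_w,\ \ \star=\sum_{p\ge0}B_p^X\Big)$$
is a unital associative algebra. The sum makes sense because $B_p^X$ raises weight by $p$.

### 3.3. The model is full

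For $\ell\in L$, write $\ell(x)$ for the value of the Lie polynomial $\ell$ at $x_1,\dots,x_n$, computed with Poisson brackets. We have $\tau(x_i)=x_i+t_i$, and the coefficient ring $A$ is Poisson central in $A[[t]]\otimes Y$. So for $\ell\in L_+$ we get $\tau(\ell(x))=\ell(x+t)=\ell=\tau(\ell)$. Hence
$$\ell(x)=\ell\quad\text{in }\Pi,\qquad \ell\in L_+. \tag{d}$$

**Lemma 4** (compare [C1, 1.4]). *The graded Poisson map $\alpha:P(A)\to\Pi$ extending the identity of $A$ is bijective.*

*Proof.* Let $\beta:\Pi\to P(A)$ be the $A$-algebra map sending $\ell\in L_+$ to $\ell(x)$. By (d), $\alpha\beta=\mathrm{id}$. It remains to show that $\beta$ is onto.

Its image is the subalgebra generated by $A$ and the $\ell(x)$, $\ell\in L$. For $p\in P(A)$, the map $a\mapsto\{a,p\}$ is a derivation $A\to P(A)$, so $\{a,p\}=\sum_iD_i(a)\{x_i,p\}$. Thus, for $a,b\in A$,
$$\{a,b\}=\sum_{i,j}D_i(a)D_j(b)\,[t_i,t_j](x),\qquad \{a,\ell(x)\}=\sum_iD_i(a)\,[t_i,\ell](x).$$
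Also $\{\ell(x),\ell'(x)\}=[\ell,\ell'](x)$. So the image is a Poisson subalgebra containing $A$, and hence equals $P(A)$. ∎

**Lemma 5** (compare [C1, 2.5]). *We have $F_mQ_X=\prod_{w\ge m}\Pi_w$. The algebra $Q_X/F_{d+1}Q_X$ has abelianization $A$ and is full.*

*Proof.* Put $W_m=\prod_{w\ge m}\Pi_w$. Then $W_i\star W_j\subset W_{i+j}$ and $[W_i,W_j]\subset W_{i+j+1}$, so $F_mQ_X\subset W_m$. The associated graded Poisson algebra of $W$ is $\Pi$.

For the reverse inclusion, we first show that
$$\Pi_{w+1}=\sum_i\{x_i,\Pi_w\}+\sum_{i,j}\{x_i,x_j\}\,\Pi_w. \tag{e}$$
The left side is spanned by products $\ell p$ with $\ell\in L_r$, $r\ge1$ and $p\in\Pi_{w+1-r}$. Induct on $r$. The case $r=1$ follows from (d). For $r>1$, by (d) we may assume $\ell=\{x_i,\ell'\}$ with $\ell'\in L_{r-1}$. Then $\ell p=\{x_i,\ell'p\}-\ell'\{x_i,p\}$, and induction applies to the last term.

Now take $f\in W_{m+1}$. Removing its lowest-weight term repeatedly by (e), and summing the corrections, we obtain
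$$f=\sum_i[x_i,u_i]+\sum_{i,j}[x_i,x_j]\star v_{ij},\qquad u_i,v_{ij}\in W_m .$$
So $W_m\subset F_mQ_X$ implies $W_{m+1}\subset F_{m+1}Q_X$. Thus $F=W$.

The canonical map $\gamma$ for $Q_X/F_{d+1}Q_X$ is therefore the truncation of $\alpha$. It is bijective by Lemma 4. ∎

### 3.4. Agreement with the algebra of [C1]

Suppose $(A,\mathfrak m)$ is smooth and local with residue field $k$, and $X$ is a regular system of parameters. Reduce the coefficients of $\tau$ modulo $\mathfrak m$. On $A$ this gives a local homomorphism $A\to k[[t]]$ with $x_i\mapsto t_i$, which must be the completion map $A\hookrightarrow\widehat A\cong k[[t]]$.

So the reduction of $\tau\alpha$ is the embedding called $\iota_X$ in [C1, §2.3]. The reduction of (c) says that this embedding carries $B_p^X$ to the continuous extension of $B_p$. That is the definition of $B_p^X$ in [C1, diagram (26)]. Hence $\alpha$ identifies the two algebras $Q_X$.

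## 4. Proof of the theorem

For completeness we include Kapranov's argument [K, 2.1.5–2.1.7] for the localizations in the statement.

**Lemma 6.** *Let $R\in NC_d$, and let $\mathfrak m$ be a maximal ideal of $A=R_{\rm ab}$. The Ore localization $R_{\mathfrak m}$ exists, lies in $NC_d$, and has abelianization $A_{\mathfrak m}$.*

*Proof.* Let $\Sigma\subset R$ be the preimage of $A\setminus\mathfrak m$, and let $s\in\Sigma$. Expanding $(\operatorname{ad}s)^{d+1}=0$ shows that $s^{d+1}I\subset Is$ for every ideal $I$, and that $rs=0$ implies $s^{d+1}r=0$. The same holds with left and right exchanged.

Taking $I=R$ gives the Ore conditions. Taking $I=F_iR$ shows that $G_i:=\Sigma^{-1}F_iR=(F_iR)\Sigma^{-1}$ are ideals of $R_{\mathfrak m}$ with $G_iG_j\subset G_{i+j}$. The identity
$$[s^{-1}a,z]=s^{-1}[a,z]-s^{-1}[s,z]s^{-1}a$$
gives first $[G_i,F_jR]\subset G_{i+j+1}$ and, applied again, $[G_i,G_j]\subset G_{i+j+1}$. Hence $F_{d+1}R_{\mathfrak m}\subset G_{d+1}=0$.

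Finally, $(R_{\mathfrak m})_{\rm ab}$ and $A_{\mathfrak m}$ have the same universal property. ∎

**(2)⇒(1).** This is Proposition 3.

**(1)⇒(3).** Homomorphisms from $R$ to commutative algebras factor through $A$. So $A$ is formally smooth, and hence smooth.

Fix $\mathfrak m$ and any coordinate system $X$ on $A_{\mathfrak m}$, and put $Q=Q_X/F_{d+1}Q_X$. By Lemma 5, $Q$ is full and $Q\to A_{\mathfrak m}$ is a nilpotent extension. By (1),
$$R\to A_{\mathfrak m}\ \text{ lifts to a homomorphism }\ R\to Q. \tag{f}$$
The lift sends $\Sigma$ to units, since an element invertible modulo a nilpotent ideal is invertible. So it extends to a homomorphism $R_{\mathfrak m}\to Q$. By Lemma 6, this is a map in $NC_d$ inducing the identity of $A_{\mathfrak m}$ on abelianizations. By Lemma 1 it is an isomorphism. This also proves the last sentence of the theorem.

**(3)⇒(2).** The algebra $A$ is smooth, because it is essentially of finite type and all $A_{\mathfrak m}$ are smooth. Each $R_{\mathfrak m}$ is full by Lemma 5.

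Let $p\in P_w(A)$, with $w\le d$ and $\gamma_R(p)=0$. By naturality of $\gamma$ and fullness of $R_{\mathfrak m}$, the image of $p$ in $P(A_{\mathfrak m})$ is zero.

The bracket of $P(A)$ extends by the quotient rule to its localization $P(A)_{\mathfrak m}=A_{\mathfrak m}\otimes_AP(A)$. By the universal property of the Poisson envelope, $P(A)\to P(A)_{\mathfrak m}$ therefore factors through $P(A_{\mathfrak m})$. Thus $p$ vanishes in $P(A)_{\mathfrak m}$ for every $\mathfrak m$, and so $p=0$. The surjection $\gamma_R$ is therefore bijective. ∎

## 5. Kapranov's theorem as a corollary

**Corollary** (compare [K, 1.6.1]). *Every smooth commutative algebra $A$ is the abelianization of a $d$-smooth algebra. This algebra is unique up to an isomorphism inducing the identity of $A$.*

*Proof.* Write $A=T/J$ with $T$ a free associative algebra, and put $E=T/(J^{d+1}+F_{d+1}T)$. Lemma 2 gives a subalgebra $R\subset E$ with $R_{\rm ab}=A$.

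Let $\mathfrak m$ and $Q$ be as in the proof of (1)⇒(3). Since $T$ is free, $T\to A_{\mathfrak m}$ lifts to $T\to Q$. The lift sends $J$ into $F_1Q$, so it factors through $E$. Restricting to $R$ gives (f). The proof of (3) used only (f) and the smoothness of $A$. So $R$ satisfies (3) and is $d$-smooth.

If $R'$ is another such algebra, lift $R\to A$ to $R\to R'$. Since $R'$ is full by the theorem, Lemma 1 shows that the lift is an isomorphism. ∎

## References

[C1] G. Cortiñas, *The structure of smooth algebras in Kapranov's framework for noncommutative geometry*, J. Algebra **281** (2004), 679–694. Numbering follows the preprint arXiv:math/0002177.

[C2] G. Cortiñas, *An explicit formula for PBW quantization*, arXiv:math/0001127.

[F] B. Fedosov, *A simple geometrical construction of deformation quantization*, J. Differential Geom. **40** (1994), 213–238.

[K] M. Kapranov, *Noncommutative geometry based on commutator expansions*, J. reine angew. Math. **505** (1998), 73–118; arXiv:math/9802041.

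[PT] A. Polishchuk and J. Tu, *DG-resolutions of NC-smooth thickenings and NC-Fourier–Mukai transforms*, Math. Ann. **360** (2014), 79–156; arXiv:1308.4244.
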